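\documentclass{lmcs}

\usepackage{hyperref}
\usepackage{amsmath, amssymb}

\newcommand{\Rpos}{\mathbb{R}_{\geq 0}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\mc}{\mathsf{M}}
\newcommand{\Inact}{\operatorname{IA}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\fract}{\operatorname{fract}}
\newcommand{\conf}{\operatorname{conf}}
\newcommand{\capp}{\operatorname{cap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Stwo}{\Sigma_2^p}
\newcommand{\ent}{\sqsubseteq}
\newcommand{\entc}{\sqsubseteq^{c}}
\newcommand{\enti}{\sqsubseteq^{\mathrm{inj}}}
\newcommand{\etmt}{\textsc{1-ATA-Zone-Non-Entailment}}

\begin{document}

\title[The exact complexity of the entailment check]{Zones for alternating timed automata: the exact complexity of the entailment check}
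\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zone-based emptiness algorithms for one-clock alternating timed automata (1-ATAs) terminate thanks to an entailment check between zones that may have different numbers of variables. Bouyer, Srivathsan and Vishwanath proved that non-entailment is $\NP$-hard, and gave a quadratic substitute for the case where the number of variables stays bounded.

We determine the exact complexity: non-entailment is $\Stwo$-complete. The lower bound holds for zones that occur in the zone graph of one fixed 1-ATA, with one location, one letter and maximal constant $3$.

The extra level of hardness comes from counting the clock values above the maximal constant. When these values are merged, which is sound for emptiness, the problem becomes $\NP$-complete. When the zones of a zone graph are moreover split according to integer parts, it can be solved in quadratic time. This gives a pruning test that ensures termination for every 1-ATA and runs in polynomial time for each fixed maximal constant. The test also applies to model-checking timed automata against 1-ATA specifications, with no non-Zenoness assumption.
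\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\paragraph*{Zones for alternating timed automata.}
Formulas of Metric Temporal Logic (MTL) translate into one-clock alternating timed automata (1-ATAs), whose emptiness problem over finite words is decidable~\cite{OW07,LW08}. The original decision procedures enumerate regions, whereas tools for timed automata work with zones. Bouyer, Srivathsan and Vishwanath~\cite{BSV25} have therefore developed a zone graph for 1-ATAs. This graph is infinite in general, and is pruned by means of an \emph{entailment} relation $\ent$: a new node $N'$ is not explored if $N \ent N'$ for some earlier node $N$. The check is made at every step of the search, so its cost matters.

\paragraph*{The challenge.}
The relation $N \ent N'$ asks that \emph{every} configuration of $N'$ contain, up to region equivalence, \emph{some} configuration of $N$. The two nodes can have any numbers of variables, and the way in which the variables are matched can change from one configuration to the next. The main theorem of~\cite{BSV25} states that non-entailment is $\NP$-hard, and the algorithm given there takes exponential time. Three questions remain. What is the exact complexity? Does hardness persist for zones that an automaton really generates, and for a fixed maximal constant? Is there a cheaper test that ensures termination even when the number of variables is unbounded?

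\paragraph*{Contributions.}
We answer the three questions. Let $\mc$ be the maximal constant.
\begin{itemize}
\item Non-entailment is $\Stwo$-complete (Theorem~\ref{thm:main}). It is hard already for one location and $\mc=2$. For $\mc=3$, it is hard on the nodes of the zone graph of a single fixed 1-ATA. In particular, the check has no polynomial-time translation into SAT unless the polynomial hierarchy collapses.
\item If all values above $\mc$ are merged, we get a coarser relation that is still sound for emptiness. Its complement is $\NP$-complete, again with hardness for a fixed automaton (Theorem~\ref{thm:capped}). Hence the lower bound of~\cite{BSV25} is tight for zones bounded by $\mc$.
\item On \emph{slices}, which are totally ordered zones with fixed integer parts, the coarser relation is always witnessed by a single matching. It can be decided in quadratic time, whatever the value of $\mc$ (Theorem~\ref{thm:slices}).
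\item Comparing nodes through their slices makes the zone graph exploration terminate for every 1-ATA, with a test that is polynomial for each fixed $\mc$ (Theorem~\ref{thm:pruning}). The polynomial tests of~\cite{BSV25} require a 1-ATA of bounded width or a strongly non-Zeno model.
\end{itemize}
The last item concerns the cost of one pruning test. Emptiness itself is non-primitive recursive~\cite{OW07,LW08}.

\paragraph*{Related work.}
The entailment relation was introduced by Abdulla, Ouaknine, Quaas and Worrell~\cite{AOQW07} for the universality of one-clock timed automata. They prove termination using better quasi-orders, and approximate the check with an SMT formula. To our knowledge, the $\NP$-hardness of~\cite{BSV25} is the best earlier lower bound. More recent work on MTL~\cite{BSV26,HKMMP26} treats fragments for which boundedly many clocks suffice, and does not need this check.

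Several of our tools come from elsewhere. Merging the values above $\mc$ is how Ouaknine and Worrell~\cite{OW07} treat them at the level of regions. The rescaling in Lemma~\ref{lem:match} is a timed automorphism, as used for instance in~\cite{CLP20}. Lemma~\ref{lem:csp} is an instance of the tractability of min-closed constraints~\cite{JC95}, known for difference constraints with disjunctive domains from~\cite{Kum05,CR18}.

Closest to Section~\ref{sec:slices} is the work of van der Meyden~\cite{vdM97} on queries over partially specified linear orders. The ideas of decomposing a pattern into paths and of well-quasi-ordering sets of paths are his, and he obtains polynomial algorithms for orders of bounded width. We add the observation that for slices the path condition yields a single matching, so that the exponent does not depend on the width. He also proves $\Pi_2^p$-hardness of query containment with order constraints. That result uses database relations of arity greater than one, which zones do not have.

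\paragraph*{Organization.}
Section~\ref{sec:prelim} recalls the definitions. Section~\ref{sec:complexity} proves $\Stwo$-completeness. Section~\ref{sec:capped} studies the coarser relation, and Section~\ref{sec:slices} decides it on slices. Section~\ref{sec:pruning} applies this to emptiness and model-checking.

\section{1-ATAs, zones and the entailment relation}\label{sec:prelim}

The definitions in this section follow~\cite{BSV25}, in a lighter notation.

\begin{defi}[1-ATA]
A 1-ATA $\Aa = (Q,\Sigma,q_0,F,\delta)$ has a finite set $Q$ of locations, a finite alphabet $\Sigma$, an initial location $q_0$ and accepting locations $F\subseteq Q$. Each $\delta(q,\sigma)$ is a finite disjunction. Each disjunct is a conjunction of an interval $I$ with endpoints in $\mathbb{N}\cup\{\infty\}$ and of atoms $p$, $x.p$ or $\bar{x}.p$ with $p \in Q$.
\end{defi}

\paragraph*{Semantics.}
A \emph{state} is a pair $(q,t)$ with $t \in \Rpos\cup\{\bot\}$. It is \emph{inactive} if $t=\bot$. A \emph{configuration} is a finite \emph{set} of states, and it is accepting if all its locations are in $F$. A step on $(d,\sigma)\in\Rpos\times\Sigma$ first adds $d$ to all real values. Then each state $(q,t)$ selects a disjunct of $\delta(q,\sigma)$ with $t\in I$ or $t=\bot$. The atoms $p$, $x.p$ and $\bar{x}.p$ of this disjunct contribute $(p,t)$, $(p,0)$ and $(p,\bot)$, respectively, to the next configuration. A configuration accepts a finite timed word if some run on that word leads to an accepting configuration, and $L(\Aa)$ is the set of words accepted by $\{(q_0,0)\}$. We write $\dist(\gamma)\in\mathbb{N}\cup\{\infty\}$ for the length of a shortest word accepted by $\gamma$.

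\paragraph*{Zones and nodes.}
A \emph{zone} $Z$ has a finite set $\Var(Z)$ of variables, each with a location $\loc(y)$. It is a conjunction of constraints $y\sim c$ and $y-z\sim c$, with $c\in\mathbb{Z}$ and ${\sim}\in\{<,\le,\ge,>\}$. Its solutions $v\models Z$ take values in $\Rpos$. Projections of zones are zones. Satisfiability, projections and the canonical form, which lists the tightest bounds on all variables and differences, are computable in polynomial time~\cite{Dil89}.

A \emph{node} $N=(Z,\Inact)$ consists of a satisfiable zone and a set of inactive states. It represents the configurations
\[ \conf(v) = \{(\loc(y),v(y)) \mid y\in\Var(Z)\}\cup\Inact, \qquad v\models Z, \]
and we write $\gamma\in N$ for these. Two variables with the same location and value give one state. This is the surjection semantics of~\cite[Section~4]{BSV25}. When $\Inact=\emptyset$ we write $Z$ for the node. A node is accepting if all its locations are in $F$.

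\paragraph*{The zone graph.}
The initial node has a single variable, with location $q_0$ and value $0$. A successor of a node is determined by a letter and by a disjunct for each variable and each inactive state. One lets time elapse and restricts each variable to the interval of its disjunct. An atom $p$ chosen for a variable $y$ creates a copy of $y$ at location $p$. Each $p$ for which $x.p$ is chosen gets a variable equal to $0$. The remaining atoms give the new inactive states. Finally the old variables are projected away. The \emph{zone graph} consists of the nodes reachable in this way.

A zone or node is \emph{ordered} if its variables can be listed so that it implies $y_1\le\dots\le y_n$. As noted in~\cite[Section~6]{BSV25}, all nodes of a zone graph are ordered: delays and guards preserve the order, copies inherit it, and reset variables come first.

\paragraph*{Entailment.}
Fix $\mc\in\mathbb{N}$. When an automaton is given, $\mc$ is its largest constant. The \emph{classes} of values are $\{0\},(0,1),\{1\},\dots,\{\mc\},(\mc,\infty)$ and $\{\bot\}$. A value or state is \emph{bounded} if the value is in $[0,\mc]$, and \emph{unbounded} if it is in $(\mc,\infty)$.

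\begin{defi}[Entailment]
Two configurations are \emph{region equivalent} if some bijection between them preserves locations, classes, and the comparisons ($<$, $=$, $>$) between fractional parts of bounded states. We write $\gamma\ent\gamma'$ if $\gamma$ is region equivalent to a subset of $\gamma'$. We write $N\ent N'$ if for every $\gamma'\in N'$ there is $\gamma\in N$ with $\gamma\ent\gamma'$.
\end{defi}

The problem \etmt\ asks, given $N$, $N'$ and $\mc$, whether $N\not\ent N'$. Our complexity results do not depend on the following known facts, which we use only to justify pruning.

\begin{lemC}[{\cite[Sections~4 and~5]{BSV25}}]\label{lem:known}
For every 1-ATA $\Aa$:
\begin{enumerate}
\item if the zone graph has an accepting node, then $L(\Aa)\neq\emptyset$;
\item if $\gamma\in N$ has a step to $\gamma_1$, then $\gamma_1$ belongs to a successor of $N$;
\item if $\gamma\ent\gamma'$ and $\gamma'$ has a step to $\gamma_1'$, then $\gamma$ has a step to some $\gamma_1\ent\gamma_1'$. Consequently, $\gamma\ent\gamma'$ implies $\dist(\gamma)\le\dist(\gamma')$.
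\end{enumerate}
\end{lemC}

\section{Complexity of the entailment check}\label{sec:complexity}

Let $\Uu_\mc$ be the 1-ATA with one non-accepting location $q$, one letter $\sigma$, and
\[ \delta(q,\sigma)=\bigvee_I \big( I \ \lor\ (I\land q)\ \lor\ (I\land q\land x.q)\big), \]
where $I$ ranges over the non-empty intervals with endpoints in $\{0,\dots,\mc,\infty\}$. Here is our main result.

\begin{thm}\label{thm:main}
\etmt\ is $\Stwo$-complete. It remains $\Stwo$-hard
\begin{enumerate}
\item for each fixed $\mc\ge2$, on ordered zones with one location and constants in unary;
\item for each fixed $\mc\ge3$, on nodes of the zone graph of $\Uu_\mc$, even if paths leading to the two nodes are part of the input.
\end{enumerate}
\end{thm}

We prove the upper bound, then give the reduction, and finally show that $\Uu_\mc$ generates the zones of the reduction.

\subsection{The upper bound}\label{sec:upper}

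The \emph{type} of a valuation records the class of each variable, the comparison between the fractional parts of any two bounded variables, and the comparison between any two unbounded variables. The valuations of a given type form a zone of polynomial size, even for $\mc$ in binary. So one can test in polynomial time whether a zone has a solution of a given type. The type of $v$ tells which variables give the same state, and determines $\conf(v)$ up to region equivalence.

Given the types of $v\models Z$ and $v'\models Z'$ and a map $\rho:\Var(Z)\to\Var(Z')$, one can therefore check in polynomial time whether $\rho$ induces an injection on states that preserves locations, classes and comparisons of bounded fractional parts. Now $(Z,\Inact)\not\ent(Z',\Inact')$ iff either $\Inact\not\subseteq\Inact'$, or there \emph{exists} a type realized in $Z'$ such that for \emph{all} types realized in $Z$ and all $\rho$ this check fails. This is a $\Stwo$ condition.

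\subsection{The lower bound}\label{sec:lower}

It is $\Pi_2^p$-complete~\cite{Sto76,Wra76} to decide the truth of a formula
\[ \Psi \;=\; \forall p_1\dots p_k\ \exists p_{k+1}\dots p_n\ \bigwedge_{j\in J} C_j, \]
where each $C_j$ is a disjunction of three literals. By padding with fresh existential variables, we may assume that each clause involves three distinct variables. Fix $\mc\ge2$ and index the $m$ clauses by $J=\{\mc,\dots,\mc+m-1\}$. We construct zones $Z_\Psi$ and $Z'_\Psi$ over one location such that $Z_\Psi\ent Z'_\Psi$ iff $\Psi$ is true.

\paragraph*{The idea:}
If $\gamma\ent\gamma'$, then $\gamma$ has at most as many unbounded states as $\gamma'$. So $Z'_\Psi$ can impose a budget on the number of \emph{distinct} large values in a solution of $Z_\Psi$. Each clause gets five large variables, which can be squeezed into three values exactly when the clause is true. The budget is $3m$. The bounded states carry the universally quantified variables from $Z'_\Psi$ to $Z_\Psi$.

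\paragraph*{Encoding assignments:}
We use variables $a_i,b_i$ and write $\alpha_i=a_i$ and $\beta_i=b_i-1$. For $h\le n$, let $\Phi_h$ be the zone over $a_1,b_1,\dots,a_h,b_h$ given by
\[ \alpha_i,\beta_i\in(0,1)\quad(i\le h),\qquad \max(\alpha_i,\beta_i)<\min(\alpha_{i+1},\beta_{i+1})\quad(i<h). \]
A solution \emph{encodes} the assignment in which $p_i$ is true iff $\alpha_i\le\beta_i$. Every assignment is encoded by some solution. Moreover, every solution of $\Phi_k$ extends to a solution of $\Phi_n$ that encodes any prescribed values of $p_{k+1},\dots,p_n$, since there is room between $\max(\alpha_k,\beta_k)$ and $1$.

\paragraph*{Zone $Z'_\Psi$:}
This is the zone $\Phi_k\land(\mc<z_1<z_2<\dots<z_{3m})$.

\paragraph*{Zone $Z_\Psi$:}
We first build a larger zone $\widehat{Z}_\Psi$. Start with $\Phi_n$, write $a_i^0=a_i$ and $b_i^0=b_i$, and add a variable $o^0=3$. For $1\le j<\mc+m$ add shifted copies
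\[ a_i^j=a_i^{j-1}+3,\qquad b_i^j=b_i^{j-1}+3,\qquad o^j=o^{j-1}+3. \]
The copies serve only to keep the constants small. For each $j\in J$ add a \emph{gadget} of five variables with
\begin{equation}\label{eq:gadget}
o^j-1<u_0^j\le u_1^j\le w^j\le u_2^j\le u_3^j<o^j,\qquad u_0^j<w^j<u_3^j .
\end{equation}
Let $i_1<i_2<i_3$ be the indices of the variables of $C_j$. For $s=1,2,3$ and $i=i_s$, add
\begin{align*}
u_{s-1}^j\le b_i^j+1 \ \text{ and }\ a_i^j+2\le u_s^j &\qquad\text{if $C_j$ contains $p_i$,}\\
u_{s-1}^j< a_i^j+2 \ \text{ and }\ b_i^j+1\le u_s^j &\qquad\text{if $C_j$ contains $\bar p_i$.}
\end{align*}
The gadget lies in the window $(3j+2,3j+3)$, which is above $\mc$. In terms of $\mu_s=u_s^j-(3j+2)$, the constraints for the $s$-th literal read
\begin{equation}\label{eq:literal}
\mu_{s-1}\le\beta_i,\ \ \alpha_i\le\mu_s\quad\text{(for $p_i$)},\qquad\qquad
\mu_{s-1}<\alpha_i,\ \ \beta_i\le\mu_s\quad\text{(for $\bar p_i$)}.
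\end{equation}
This completes $\widehat Z_\Psi$. The zone $Z_\Psi$ is its projection onto $a_1,b_1,\dots,a_k,b_k$ and the $5m$ gadget variables.

\begin{lem}\label{lem:gadget}
Fix a solution of $\Phi_n$ and $j\in J$. The constraints of gadget $j$ are satisfiable, and each solution gives the gadget at least three distinct values. There is a solution with exactly three values iff the encoded assignment satisfies $C_j$.
\end{lem}
\begin{proof}
By $\Phi_n$, there are $g_0<g_1<g_2<g_3$ in $(0,1)$ with $\alpha_{i_s},\beta_{i_s}\in(g_{s-1},g_s)$ for $s=1,2,3$. Taking $\mu_s=g_s$ and $w^j=u_1^j$ gives a solution. Every solution has at least three values because $u_0^j<w^j<u_3^j$.

Suppose a solution has exactly three values. Then $\mu_{s-1}=\mu_s$ for some $s$. By~\eqref{eq:literal} with $i=i_s$, we get $\alpha_i\le\beta_i$ if the $s$-th literal is $p_i$, and $\beta_i<\alpha_i$ if it is $\bar p_i$. In both cases the literal is true.

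Conversely, suppose the $s$-th literal is true. Put $\mu_{s-1}=\mu_s=\beta_{i_s}$, and $\mu_t=g_t$ for the two other indices. Then~\eqref{eq:literal} holds for literal $s$. It also holds for each literal $t\neq s$, because $\alpha_{i_t}$ and $\beta_{i_t}$ still lie strictly between $\mu_{t-1}$ and $\mu_t$. The sequence $u_0^j,\dots,u_3^j$ is non-decreasing and has exactly three values. The middle value is $u_1^j$ or $u_2^j$, and giving it to $w^j$ satisfies~\eqref{eq:gadget}.
\end{proof}

\begin{lem}\label{lem:reduction}
$Z_\Psi\ent Z'_\Psi$ iff $\Psi$ is true.
\end{lem}
\begin{proof}
Suppose $\Psi$ is true and let $v'\models Z'_\Psi$. The assignment of $p_1,\dots,p_k$ encoded by $v'$ extends to one that satisfies all clauses. Extend the restriction of $v'$ to $\Phi_k$ to a solution of $\Phi_n$ that encodes this assignment. By Lemma~\ref{lem:gadget}, it extends further to a solution of $\widehat Z_\Psi$ with three values per gadget. Let $v\models Z_\Psi$ be its restriction. The configurations $\conf(v)$ and $\conf(v')$ have the same bounded states, and each has $3m$ unbounded states. Hence $\conf(v)\ent\conf(v')$.

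Suppose now that $Z_\Psi\ent Z'_\Psi$, and take any assignment of $p_1,\dots,p_k$. Choose $v'\models Z'_\Psi$ that encodes it, and $v\models Z_\Psi$ with $\conf(v)\ent\conf(v')$. Both configurations have exactly $k$ values in $(0,1)$ and $k$ values in $(1,2)$. The witnessing injection preserves classes and the order of fractional parts, so it sends $v(a_i)$ to $v'(a_i)$ and $v(b_i)$ to $v'(b_i)$. It then also preserves the comparison between $\alpha_i$ and $\beta_i$, so $v$ encodes the given assignment.

Extend $v$ to a solution of $\widehat Z_\Psi$, which encodes an assignment of all of $p_1,\dots,p_n$. Since $\conf(v')$ has $3m$ unbounded states, the gadgets take at most $3m$ values in total. They lie in disjoint windows, so by Lemma~\ref{lem:gadget} each takes exactly three values and every clause is satisfied.
\end{proof}

The zone $Z'_\Psi$ is ordered, as $b_k<2\le\mc$. The zone $\widehat Z_\Psi$ is satisfiable by Lemma~\ref{lem:gadget}, and it is ordered too. Indeed, for $j=0,1,\dots$ it lists the $a_i^j$ in $(3j,3j+1)$, then the $b_i^j$ in $(3j+1,3j+2)$, then gadget $j$ if there is one, and then $o^j=3j+3$. So its projection $Z_\Psi$ is ordered. All its values are at most $3(\mc+m)$, and this bounds the constants of its canonical form. Together with Lemma~\ref{lem:reduction}, this proves item~(1) of Theorem~\ref{thm:main}.

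\begin{rem}
The condition $\mc\ge2$ in item~(1) is optimal unless the polynomial hierarchy collapses. For one location and $\mc\le1$, a configuration is determined up to region equivalence by its number of states in each class, and $\ent$ compares these vectors componentwise. There are polynomially many relevant vectors. Whether a node realizes a given vector is in $\NP$, by guessing a type. So the problem is in $\mathsf{P}^{\NP}$.
\end{rem}

\subsection{Generating the zones with a fixed automaton}

\begin{lem}\label{lem:realize}
Let $\widehat Z$ be a satisfiable ordered zone with $\ell\ge1$ variables, all at location $q$, given by constraints whose constants have absolute value at most $\mc$. Every projection of $\widehat Z$ is, up to renaming, a node of the zone graph of $\Uu_\mc$. A path of length $\ell$ to this node is computable in polynomial time.
\end{lem}
\begin{proof}
List the variables so that $\widehat Z$ implies $y_0\ge\dots\ge y_{\ell-1}$, and let $y_\ell$ denote the constant $0$. For $i<j\le\ell$, the given constraints on $y_i-y_j$ together with $y_i-y_j\ge0$ define a non-empty interval $I_{ij}$ with endpoints in $\{0,\dots,\mc,\infty\}$. The zone $\widehat Z$ is equivalent to $\bigwedge_{i<j}(y_i-y_j\in I_{ij})$.

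Give the number $0$ to the variable of the initial node, and let copies keep their numbers. At step $j$ with $1\le j<\ell$, variable $0$ chooses $I_{0j}\land q\land x.q$, which creates variable $j$, and each variable $0<i<j$ chooses $I_{ij}\land q$. At step $\ell$, variable $i$ chooses $I_{i\ell}\land q$ if the projection retains $y_i$, and $I_{i\ell}$ otherwise.

Let $t_j$ be the time of step $j$, with $t_0=0$. The guards along this path say exactly that $t_j-t_i\in I_{ij}$ for all $i<j$, and a retained variable $i$ ends with value $t_\ell-t_i$. The substitution $y_i=t_\ell-t_i$ is a bijection between these timings and the solutions of $\widehat Z$. So the last node is the required projection.
\end{proof}

The constants of $\widehat Z_\Psi$ are at most $3$, and those of $Z'_\Psi$ are at most $\mc$. For $\mc\ge3$, Lemma~\ref{lem:realize} therefore places both $Z_\Psi$ and $Z'_\Psi$ in the zone graph of $\Uu_\mc$. This completes the proof of Theorem~\ref{thm:main}. Note that item~(2) is about the full zone graph, and makes no claim on which nodes a particular search will compare.

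\subsection{Entailment with one-to-one mappings}

The algorithm of~\cite[Section~5]{BSV25} ranges over one-to-one mappings of variables. It thus tests the following relation: $(Z,\Inact)\enti(Z',\Inact')$ if $\Inact\subseteq\Inact'$ and, for every $v'\models Z'$, there is a location-preserving injection $r:\Var(Z)\to\Var(Z')$ such that $v'\circ r$ lies in the same region~\cite{AD94} as a solution of $Z$. This can differ from $\ent$ when variables coincide. For instance, $(y_1\le y_2)\ent(z\ge0)$ although there is no injection. The complexity is nevertheless the same.

\begin{prop}\label{prop:inj}
Deciding $N\not\enti N'$ is $\Stwo$-complete, even for one location and zones all of whose values are below the input constant $\mc$.
\end{prop}
\begin{proof}
Membership follows as in Section~\ref{sec:upper}. For hardness, take $\Psi$ as above. Each variable will be confined to a window $[3h,3h+1]$, and its \emph{offset} is its value minus $3h$. We use the following distinct windows, and take $\mc$ above all of them.
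\begin{itemize}
\item One for each $p_i$. Here $Z'$ has two variables with offsets $0$ and $1$, and $Z$ has two variables $t_{p_i}$ and $t_{\bar p_i}$.
\item One for each clause. Here $Z'$ has three variables with offsets $0,0,1$. For each literal $\lambda$ of the clause, $Z$ has a variable whose offset is at most that of $t_\lambda$.
\item One more for each $i\le k$. Here $Z'$ has one variable with arbitrary offset, and $Z$ has one variable whose offset differs from that of $t_{p_i}$ by strictly less than $1$.
\end{itemize}
As all values are below $\mc$, the requirement on $r$ is simply $v'\circ r\models Z$, and $r$ must be a bijection within each window. Call $\lambda$ true if $t_\lambda$ receives offset $1$. On the windows of the first kind, choosing $r$ amounts to choosing an assignment. This choice extends to a clause window iff the clause is true. In the $i$-th window of the third kind, an offset $0$ or $1$ in $v'$ forces $p_i$ to be false or true, respectively, and any other offset forces nothing. Hence $Z\enti Z'$ iff $\Psi$ is true.
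\end{proof}

\section{Capping the values above the maximal constant}\label{sec:capped}

The reduction of Section~\ref{sec:lower} counts unbounded states, although the automaton cannot tell them apart. We now remove this counting.

\begin{defi}[Capped entailment]
Let $\capp(\gamma)$ be obtained from $\gamma$ by replacing each unbounded value with $\mc+1$. We write $\gamma\entc\gamma'$ if $\capp(\gamma)\ent\capp(\gamma')$. We write $N\entc N'$ if for every $\gamma'\in N'$ there is $\gamma\in N$ with $\gamma\entc\gamma'$.
\end{defi}

\begin{exa}
Over one location, let $Z=(\mc<y_1<y_2)$ and $Z'=(\mc<z)$. Then $Z\not\ent Z'$, since two states do not inject into one. But $Z\entc Z'$.
\end{exa}

\begin{lem}\label{lem:capsound}
\begin{enumerate}
\item If $\gamma\ent\gamma'$ then $\gamma\entc\gamma'$. The converse holds if $\gamma$ or $\gamma'$ has no unbounded state.
\item If $\gamma\entc\gamma'$ then $\dist(\gamma)\le\dist(\gamma')$.
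\end{enumerate}
\end{lem}
\begin{proof}
Both relations put the same condition on bounded and inactive states. For each location, $\ent$ requires $\gamma'$ to have at least as many unbounded states as $\gamma$, whereas $\entc$ requires $\gamma'$ to have one if $\gamma$ has one. This gives~(1).

By induction on the length of the word, a configuration accepts a timed word iff each of its states, taken alone, does. By another such induction, two unbounded states with the same location accept the same words, since they satisfy the same intervals after any delay. So $\gamma$ and $\capp(\gamma)$ accept the same words, and~(2) follows from Lemma~\ref{lem:known}(3).
\end{proof}

Thus $\entc$ is sound for emptiness and holds whenever $\ent$ does. It is also easier to decide.

\begin{thm}\label{thm:capped}
Deciding $N\not\entc N'$ is $\NP$-complete. So is \etmt\ restricted to instances in which one of the two nodes has no unbounded values. Both problems are $\NP$-hard already for $\mc=11$, on nodes of the zone graph of $\Uu_{11}$.
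\end{thm}

By Lemma~\ref{lem:capsound}(1), the second problem is a special case of the first. We prove membership for the first and hardness for the second.

\subsection{Algorithm for a single configuration}

We begin by eliminating region equivalence.

\begin{lem}\label{lem:match}
For a node $N$ and a configuration $\gamma'$, some $\gamma\in N$ satisfies $\gamma\entc\gamma'$ iff some $\gamma\in N$ satisfies $\capp(\gamma)\subseteq\capp(\gamma')$.
\end{lem}
\begin{proof}
The right-to-left direction is immediate. Let $v$ be a solution of the zone of $N$, and let the injection $\pi$ witness $\conf(v)\entc\gamma'$. For each bounded state with $\pi(q,t)=(q,t')$, send $\fract(t)$ to $\fract(t')$, and also send $0$ to $0$. This finite partial map is well defined and strictly increasing. Extend it to an increasing bijection $\theta$ of $[0,1)$, and then to $\mathbb{R}$ by $\theta(t+1)=\theta(t)+1$.

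The map $\theta$ fixes the integers, and for an integer $c$ we have $s\sim t+c$ iff $\theta(s)\sim\theta(t)+c$. So $\theta\circ v$ is again a solution. Moreover $\capp(\conf(\theta\circ v))$ is the image of $\pi$, and is therefore contained in $\capp(\gamma')$.
\end{proof}

\begin{lem}\label{lem:csp}
Given a node $N=(Z,\Inact)$ and a configuration $\gamma'$ with rational values, one can decide in polynomial time whether some $\gamma\in N$ satisfies $\gamma\entc\gamma'$.
\end{lem}
\begin{proof}
First check $\Inact\subseteq\gamma'$. For each variable $y$, list its \emph{options} in increasing order. These are the singletons $\{d\}$ such that $(\loc(y),d)$ is a bounded state of $\gamma'$, followed by $(\mc,\infty)$ if $\gamma'$ has an unbounded state at $\loc(y)$. By Lemma~\ref{lem:match}, we look for a \emph{good} solution of $Z$, meaning one that puts each variable in one of its options.

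Keep a current option for each variable, initially the first, and reject whenever a variable has no option left. Let $L$ be the conjunction of the lower bounds $y\ge d$ or $y>\mc$ of the current options. We maintain the invariant that every good solution satisfies $L$. If $Z\land L$ is unsatisfiable, reject. If some $y$ has current option $\{d\}$ and $Z\land L\land(y\le d)$ is unsatisfiable, move $y$ to its next option and repeat. This preserves the invariant. There are polynomially many rounds, and each test concerns difference constraints with rational constants.

If neither rule applies, accept. In that case $Z\land L$ has a solution, and for each $y$ with current option $\{d\}$ it has a solution with $y=d$. Solutions of difference constraints are closed under pointwise minimum. Indeed, if $v_1,v_2$ satisfy $y-z\le c$ and $v_1(z)\le v_2(z)$, then $\min(v_1(y),v_2(y))-v_1(z)\le c$, and likewise for strict and unary constraints. The minimum of the above solutions puts each variable in its current option, so it is good.
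\end{proof}

Whether $\gamma\entc\conf(v')$ holds depends on $v'$ only through its type. To verify $N\not\entc N'$, it thus suffices to guess a type realized in $N'$, compute a rational solution of this type, and apply Lemma~\ref{lem:csp}. This proves membership in $\NP$.

\subsection{Hardness for a fixed automaton}

Let $\varphi=C_1\land\dots\land C_m$ be a CNF formula over $p_1,\dots,p_n$, in which no clause contains complementary literals. As in the reduction of~\cite{BSV25}, the zone $Z'$ chooses an assignment, and $Z$ selects a false clause while its unused parts are matched with dummies. The new point is that the constants do not grow with $\varphi$. We take $\mc=11$ and one location.

A \emph{group} consists of variables $a_1<\dots<a_n$ and $b_1<\dots<b_n$. It encodes the assignment in which $p_i$ is true iff $a_i\le b_i-6$. A \emph{$j$-group} has in addition the constraints saying that each literal of $C_j$ is false. A group \emph{sits at} $c$ if all $a_i$ and $b_i-6$ lie in $(c,c+1)$. One group \emph{precedes} another if its $a_n$ and $b_n$ are smaller than the other's $a_1$ and $b_1$, respectively.

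\paragraph*{Zone $Z'_\varphi$:}
It has groups $L_1,\dots,L_m,G,R_1,\dots,R_m$, each preceding the next. The groups $L_j$ and $R_j$ are $j$-groups sitting at $0$ and $4$, respectively, and $G$ sits at $2$. All values are below $11$. Every assignment is encoded by $G$ in some solution: give each pair $(a_i,b_i-6)$ of each group its own small interval, in increasing order.

\paragraph*{Zone $Z_\varphi$:}
It has groups $H_1,\dots,H_m$, each preceding the next, where $H_j$ is a $j$-group with variables $a_i^j,b_i^j$. We add
\begin{gather}
a_n^j-a_1^j<1,\qquad 5<b_i^j-a_i^j<7\qquad\text{for all $i,j$}, \label{eq:compact}\\
a_1^1<3,\qquad 2<a_1^m,\qquad a_n^m<5,\qquad a_1^{j+1}-a_1^j\le3\quad\text{for $j<m$}. \label{eq:cross}
\end{gather}

\begin{lem}\label{lem:np}
Let $v'\models Z'_\varphi$. The zone $Z_\varphi$ has a solution that uses only values of $v'$ iff the assignment encoded by $G$ falsifies some clause.
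\end{lem}
\begin{proof}
If $C_j$ is falsified, give $H_1,\dots,H_m$ the values of $L_1,\dots,L_{j-1},G,R_{j+1},\dots,R_m$. All constraints of $Z_\varphi$ then hold.

Conversely, take such a solution. Its $a$-variables are below $5$ and its $b$-variables are above $5$. So all $a_i^j$ and $b_i^j-6$ lie in $(0,1)\cup(2,3)\cup(4,5)$. Points in two different ones of these intervals are more than $1$ apart, so by~\eqref{eq:compact} each $H_j$ sits at some $c_j\in\{0,2,4\}$. By~\eqref{eq:cross}, $c_1\le2\le c_m$ and $c_{j+1}-c_j\le2$. Hence $c_j=2$ for some $j$. Since $v'$ has exactly $n$ values in $(2,3)$ and $n$ in $(8,9)$, the group $H_j$ has the same values as $G$. So $G$ falsifies $C_j$.
\end{proof}

By Lemmas~\ref{lem:capsound}(1), \ref{lem:match} and~\ref{lem:np}, we have $Z_\varphi\not\ent Z'_\varphi$ iff $\varphi$ is satisfiable. Lemma~\ref{lem:np} also shows that $Z_\varphi$ is satisfiable, as some assignment falsifies $C_1$. Both zones are ordered, with all $a$-variables before all $b$-variables, and their constants are at most $11$. By Lemma~\ref{lem:realize}, they are nodes of the zone graph of $\Uu_{11}$. This proves Theorem~\ref{thm:capped}.

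\section{A quadratic entailment check for slices}\label{sec:slices}

In the last reduction, the zone $Z_\varphi$ selects a clause by choosing the integer parts of its variables. We now show that hardness disappears when integer parts are fixed.

\begin{defi}[Slice]
A \emph{slice} is an ordered node in which each variable takes all its values in one class. The \emph{slices of} an ordered node $N$ are the nodes obtained by restricting each variable to a class, in all the ways that keep the zone satisfiable.
\end{defi}

A slice need not fix the order of fractional parts, so it can meet exponentially many regions. The zone $\Phi_n$ of Section~\ref{sec:lower} is an example.

\subsection{Blocks and morphisms}

Let $S$ be a slice. The states of $\capp(\gamma)$ whose value is an integer or $\bot$ are the same for all $\gamma\in S$. Call this set $\Fix(S)$. The other states come from the \emph{fractional} variables, whose class is an open unit interval. The \emph{colour} of such a variable is the pair of its location and its class.

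For fractional variables, write $y\preceq z$ if $S$ implies $\fract(y)\le\fract(z)$, and $y\prec z$ if $S$ implies $\fract(y)<\fract(z)$. A \emph{block} is an equivalence class of the preorder $\preceq$, and $\col(B)$ is the set of colours in block $B$. Both relations pass to blocks, on which $\preceq$ is a partial order. Distinct blocks may satisfy $A\preceq B$ without $A\prec B$. A chain of relations that contains a $\prec$ yields $\prec$ between its ends.

A \emph{placement} of $S$ is a map $f$ from its blocks to $(0,1)$ such that $A\preceq B$ implies $f(A)\le f(B)$, and $A\prec B$ implies $f(A)<f(B)$. A placement $f'$ of a slice $S'$ \emph{covers} $f$ if, for each block $B$ of $S$, each colour of $B$ occurs in some block $E$ of $S'$ with $f'(E)=f(B)$.

\begin{lem}\label{lem:placement}
$S\entc S'$ iff $\Fix(S)\subseteq\Fix(S')$ and every placement of $S'$ covers some placement of $S$.
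\end{lem}
\begin{proof}
By Lemma~\ref{lem:match}, it suffices to show that the placements of a slice are exactly the maps given by the fractional parts of its solutions. Each solution clearly gives a placement.

For the converse, project the zone onto its fractional variables, and rewrite each constraint of the projection in terms of fractional parts. The constants remain integers. A unary constraint, or a difference constraint with a non-zero constant, has the same truth value for all fractional parts in $(0,1)$. As the zone is satisfiable, such a constraint always holds. The other constraints are instances of $\preceq$ or $\prec$. So every placement satisfies the projection, and extends to a solution.
\end{proof}

A \emph{candidate} for a block $B$ of $S$ is a block $E$ of $S'$ with $\col(B)\subseteq\col(E)$. A \emph{morphism} from $S$ to $S'$ sends each block to one of its candidates, and preserves $\preceq$ and $\prec$. It need not be injective.

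\begin{thm}\label{thm:slices}
For slices $S$ and $S'$, we have $S\entc S'$ iff $\Fix(S)\subseteq\Fix(S')$ and there is a morphism from $S$ to $S'$. For zones in canonical form, this can be decided with $\mathcal{O}(n^2)$ operations, where $n$ is the total number of variables and inactive states.
\end{thm}

\subsection{From placements to a single morphism}

Any two candidates for $B$ contain variables of the same class. Since $S'$ is ordered, \emph{the candidates for $B$ are totally ordered by $\preceq$}.

A \emph{path} of $S$ is a sequence $B_1\lhd_1B_2\lhd_2\cdots\lhd_{\ell-1}B_\ell$ of distinct blocks, where $\ell\ge1$ and each $\lhd_i$ is $\preceq$ or $\prec$. An \emph{image} of this path is a sequence $E_1\lhd_1\cdots\lhd_{\ell-1}E_\ell$ in $S'$, possibly with repetitions, where $E_i$ is a candidate for $B_i$. The \emph{greedy sequence} of the path takes for $E_1$ the least candidate for $B_1$, and for $E_{i+1}$ the least candidate $E$ for $B_{i+1}$ with $E_i\lhd_iE$, for as long as these exist. If the path has an image, then by induction on $i$ the greedy $E_i$ exists and is $\preceq$ the $i$-th block of that image. So a path has an image iff its greedy sequence reaches the end.

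\begin{lem}\label{lem:exchange}
The following are equivalent:
\begin{enumerate}
\item every placement of $S'$ covers some placement of $S$;
\item every path of $S$ has an image in $S'$;
\item there is a morphism from $S$ to $S'$.
\end{enumerate}
\end{lem}
\begin{proof}
If $r$ is a morphism and $f'$ is a placement of $S'$, then $f'\circ r$ is a placement covered by $f'$. So (3) implies (1).

\paragraph*{From (2) to (3).}
Process the blocks of $S$ along a linear extension of $\preceq$. Let $r(B)$ be the least candidate $E$ for $B$ such that
\begin{equation}\label{eq:greedy}
r(A)\lhd E\qquad\text{whenever $A\lhd B$ with $A\ne B$ and ${\lhd}\in\{\preceq,\prec\}$.}
\end{equation}
We show by induction that $r(B)$ exists, and is the last block of the greedy sequence of some path ending in $B$. If~\eqref{eq:greedy} imposes no condition, use the path consisting of $B$ alone. Otherwise, each condition defines a final segment of the chain of candidates for $B$. Extend the path already found for $A$ by $\lhd\,B$. By~(2) this path has an image, so the segment is non-empty and its least element ends the greedy sequence of the path. Final segments of a chain are nested, so their intersection is one of them. This completes the induction, and $r$ is a morphism by~\eqref{eq:greedy}.

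\paragraph*{From (1) to (2).}
Suppose that a path $B_1\lhd_1\cdots\lhd_{\ell-1}B_\ell$ has no image. After shortening it, we may assume that the greedy blocks $E_1,\dots,E_{\ell-1}$ exist and $E_\ell$ does not. We build a placement of $S'$ that covers no placement of $S$.

Let $U_0$ be the set of all blocks of $S'$, let $V_\ell=\emptyset$, and for $1\le i<\ell$ let
\[ V_i=\{E\mid E_i\preceq E\},\qquad U_i=\{E\mid E_i\lhd_iE\}. \]
These sets are upward closed, and $U_0\supseteq V_1\supseteq U_1\supseteq\dots\supseteq U_{\ell-1}\supseteq V_\ell$. They divide the blocks into layers $G_1,H_1,G_2,\dots,H_{\ell-1},G_\ell$, where $G_i=U_{i-1}\setminus V_i$ and $H_i=V_i\setminus U_i$. We note two properties.
\begin{itemize}
\item $G_i$ contains no candidate for $B_i$. For $i<\ell$, this is because $E_i$ is the least candidate in $U_{i-1}$. For $i=\ell$, it is because $E_\ell$ does not exist.
\item No two blocks of $H_i$ are related by $\prec$. Indeed, $E_i\preceq E\prec E'$ would put $E'$ in $U_i$.
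\end{itemize}
Define $f'$ by laying out the layers from left to right in disjoint subintervals of $(0,1)$. The blocks of each $G_i$ get distinct points, along a linear extension of $\preceq$. The blocks of each $H_i$ all get the same point. By upward closure and the second property, $f'$ is a placement.

Assume that $f'$ covers a placement $f$, and let $t_i=f(B_i)$. Each $t_i$ is a value of $f'$, so $t_1\in f'(U_0)$. Suppose $t_i\in f'(U_{i-1})$. If $t_i$ were in $f'(G_i)$, the unique block placed at $t_i$ would contain all colours of $B_i$, contrary to the first property. Hence $t_i\in f'(V_i)$. If $i<\ell$, then $t_{i+1}\ge t_i$ gives $t_{i+1}\in f'(V_i)$. When $\lhd_i$ is $\preceq$, we have $V_i=U_i$. When $\lhd_i$ is $\prec$, we have $t_{i+1}>t_i$, whereas $H_i$ occupies only the leftmost point of $f'(V_i)$. In both cases $t_{i+1}\in f'(U_i)$. By induction $t_\ell\in f'(V_\ell)=\emptyset$, a contradiction.
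\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slices}]
The characterization follows from Lemmas~\ref{lem:placement} and~\ref{lem:exchange}. By the proof of the latter, a morphism exists iff rule~\eqref{eq:greedy} never fails.

Each class and each instance of $\preceq$ or $\prec$ can be read off the canonical form with a constant number of operations. So the sets $\Fix$, the blocks and linear extensions of the two orders take $\mathcal{O}(n^2)$ operations. Testing $\col(B)\subseteq\col(E)$ costs $\mathcal{O}(|B|\,|E|)$, so all sorted candidate lists take $\mathcal{O}(n^2)$ in total. To compute $r(B)$, go through the conditions~\eqref{eq:greedy} one by one, and advance a pointer in the candidate list until the current condition holds. Earlier conditions stay true, as they define final segments. This takes $\mathcal{O}(n)$ operations per block.
\end{proof}

Paths also give a direct proof of the property needed for termination.

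\begin{lem}\label{lem:wqo}
Fix $\mc$ and a finite set of locations. In every infinite sequence $S_1,S_2,\dots$ of slices there are $i<j$ with $S_i\entc S_j$.
\end{lem}
\begin{proof}
Pass to an infinite subsequence on which $\Fix$ is constant. Associate with each path the word
\[ (\col(B_1),\lhd_1)\cdots(\col(B_{\ell-1}),\lhd_{\ell-1})\,(\col(B_\ell),\preceq) \]
over a fixed finite alphabet. If the word of a path $P$ is a scattered subword of the word of a path $P'$, then the selected blocks of $P'$ form an image of $P$, by transitivity. Each slice has finitely many paths.

Higman's lemma~\cite{Hig52} states that finite sequences over a well-quasi-order are well-quasi-ordered by embedding. Apply it first to words, and then to finite lists of words. We get $i<j$ such that each word of $S_i$ is a subword of some word of $S_j$. Lemmas~\ref{lem:exchange} and~\ref{lem:placement} give $S_i\entc S_j$.
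\end{proof}

\section{Pruning the zone graph with slices}\label{sec:pruning}

We keep the zone graph of Section~\ref{sec:prelim} as it is, and use slices only inside the pruning test.

\subsection{The emptiness problem}

The algorithm maintains a waiting list, which initially holds the initial node, and a store of slices, which is initially empty. It repeatedly removes a node $N$ from the list and proceeds as follows.
\begin{enumerate}
\item If $N$ is accepting, it answers that $L(\Aa)\neq\emptyset$.
\item If for each slice $S'$ of $N$ there is a stored slice $S$ with $S\entc S'$, it \emph{discards} $N$.
\item Otherwise it \emph{expands} $N$: the slices of $N$ go to the store and its successors to the list.
\end{enumerate}
When the list is exhausted, it answers that $L(\Aa)=\emptyset$.

\begin{thm}\label{thm:pruning}
This algorithm terminates and decides emptiness for every 1-ATA. A node with $n$ variables has at most $(n+1)^{2\mc+1}$ slices. For fixed $\mc$, the test in step~(2) thus takes time polynomial in the total size of $N$ and the nodes expanded so far.
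\end{thm}
\begin{proof}
Along the order of an ordered zone, the classes of the variables are non-decreasing. A slice is therefore determined by the number of variables in each of the $2\mc+1$ bounded classes. We can list all slices by trying these vectors, and compare slices using Theorem~\ref{thm:slices}.

Each expanded node has a slice $S'$ for which no earlier stored slice $S$ satisfies $S\entc S'$. If infinitely many nodes were expanded, these slices would contradict Lemma~\ref{lem:wqo}. Each node has finitely many successors, so the algorithm terminates.

The answer $L(\Aa)\ne\emptyset$ is correct by Lemma~\ref{lem:known}(1). Suppose that the other answer is given although $L(\Aa)\ne\emptyset$. Let $\dist(N)$ be the minimum of $\dist(\gamma)$ over $\gamma\in N$. The initial node is expanded and has finite distance. Choose an expanded node $N$ of least distance. It is not accepting, so $\dist(N)>0$. By Lemma~\ref{lem:known}(2), some successor of $N$ contains a configuration $\gamma'$ with $\dist(\gamma')<\dist(N)$. By the choice of $N$, this successor was discarded. Since $\gamma'$ lies in one of its slices, some expanded node contains a configuration $\gamma\entc\gamma'$. By Lemma~\ref{lem:capsound}(2), that node has smaller distance than $N$, a contradiction.
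\end{proof}

Step~(2) is not an exact test for $\ent$ or $\entc$ between nodes, which is why it escapes Theorems~\ref{thm:main} and~\ref{thm:capped}. It does succeed whenever the bounded-width test $\ent^b$ of~\cite{BSV25} succeeds against an expanded node. Indeed, $(Z,\Inact)\ent^b(Z',\Inact')$ means that $\Inact\subseteq\Inact'$, that the zones have the same variables, and that each solution of $Z'$ lies in the same region as a solution of $Z$. For each slice $S'$ of the second node, the slice $S$ of the first node with the same classes then satisfies $S\entc S'$.

\subsection{The model-checking problem}

Model-checking a timed automaton $\mathcal{T}$ without diagonal guards against a 1-ATA specification reduces to the emptiness of a product $\mathcal{T}\times\Aa$, where $\Aa$ is the complement of the specification. A sound and complete zone graph for this product is given in~\cite[Section~6]{BSV25}. Following that paper, we view clock $i$ of $\mathcal{T}$ in control location $p$ as a state with a fresh location $(p,i)$. We assume that $\mathcal{T}$ has at least one clock, and let $\mc$ be the largest constant of the two automata. The nodes of the product are then ordered nodes over a finite set of locations.

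\begin{cor}
Theorem~\ref{thm:pruning} also holds for the emptiness of $\mathcal{T}\times\Aa$, for every such timed automaton $\mathcal{T}$ and every 1-ATA $\Aa$.
\end{cor}
\begin{proof}
Section~\ref{sec:slices} does not refer to any automaton, so we only need Lemma~\ref{lem:capsound}(2) for the product. Capping does not change the words accepted from a configuration of either automaton. An injection witnessing $\ent$ must match each clock with itself, in the same control location. So the first configuration is region equivalent to the second with some states of $\Aa$ removed. Removing states of $\Aa$ loses no accepted word. Finally, region equivalence is a time-abstract bisimulation on the product~\cite{OW07}, and hence preserves $\dist$.
\end{proof}

\section{Conclusion}

Non-entailment between 1-ATA zones is $\Stwo$-complete, even within the zone graph of a fixed automaton. For the zones of a zone graph, the hardness has two sources. One is the counting of values above the maximal constant, which can be dropped at no loss and leaves an $\NP$-complete problem. The other is the choice of integer parts, and once these are fixed the check is quadratic.

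The number of slices of a node can be exponential in $\mc$, and we have not evaluated the test experimentally. It would be useful to know whether slices can be generated on demand, splitting a node only where the search for a single matching fails. Another question is whether Theorem~\ref{thm:slices} extends to the coarser simulations, based on separate lower and upper bounds, that are used for timed automata~\cite{HSW16}.

\end{document}
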